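\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
\newcommand{\oot}{\mathbin{\overline{\otimes}}}
\newcommand{\hopf}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}

\title{\textsc{Representing the Gerstenhaber--Schack complex by an injective resolution of Hopf bimodules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ and $N$ be Hopf bimodules over an arbitrary Hopf algebra. We show that their Gerstenhaber--Schack complex, as a functor of $M$, is represented by an explicit injective resolution of $N$, and that the same holds for Ospel's complex. This gives a short proof of Taillefer's results: there are enough injective Hopf bimodules, both cohomologies are $\Ext^*$, and the cup-product is the Yoneda product, hence is graded-commutative on bialgebra cohomology.
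\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main results of R.~Taillefer's paper \cite{Ta2}. They concern an arbitrary Hopf algebra $H$ over a field and its category $\hopf$ of Hopf bimodules. She proved that $\hopf$ has enough injectives, and deduced that the cohomology $\Hh_{GS}^*$ of M.~Gerstenhaber and S.D.~Schack \cite{GS90,GS92} and the cohomology $\Hh_{H4}^*$, which extends one due to C.~Ospel, are both isomorphic to $\Ext_\hopf^*$. She also proved that the cup-product on the bialgebra cohomology $\Hh_b^*(H,H)$ is graded-commutative.

Her proof goes in stages. Hopf bimodules are first embedded in injective ones. The axioms characterising $\Ext^*$ are then checked for each cohomology, by means of relative injective resolutions in one case and a homotopy in the other. The cup-product is compared with the Yoneda product through universal properties and an induction on the degree \cite{Ta1}, and commutativity comes from a loop in a category of extensions. Two of these stages have since been reworked. B.~Shoikhet \cite[Section 3]{Sh} identified bialgebra cohomology with $\Ext^*$, for any bialgebra, using the formalism of $(P,Q)$-pairs, which allows $\Ext^*$ to be computed from an induced and a coinduced resolution. This is the earlier work closest to ours. M.~Su\'arez-\'Alvarez \cite{SA} obtained the commutativity of the Yoneda product from the Eckmann--Hilton argument.

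We observe that the cohomologies need not be compared with $\Ext^*$ at all. Each of the two defining complexes \emph{is} $\Hom_\hopf(M,J^\bullet(N))$ for an injective resolution $J^\bullet(N)$ given by a single formula (Theorem \ref{main}). The existence of enough injectives and both identifications are read off at once (Corollary \ref{unif}). No $\delta$-functors, relative homological algebra or $(P,Q)$-pairs are needed, and we do not even assume that bimodules have enough injectives. Moreover, by Yoneda's lemma, the cup-product with a cocycle is a chain map between these resolutions. This identifies it with the Yoneda product in a few lines (Theorem \ref{yoneda}).

Some of the ingredients are borrowed. The adjunction of Lemma \ref{adj} is the one used in \cite{Ta2} and \cite{Sh}. The first term of our resolution is a particular case of Taillefer's injective Hopf bimodule, whose construction was already short; the gain is that the same formula also does the work of the later stages. The final step, Theorem \ref{comm}, is the argument of \cite{SA} written with injective resolutions, and we claim no novelty for it. We do not discuss the loop bracket of \cite[Section 5]{Ta2}.

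Section \ref{coh} recalls the cohomologies. The resolution is constructed in Section \ref{res}, and Section \ref{prod} deals with the products.

\section{Hopf bimodules and their cohomologies}\label{coh}

Throughout, $H$ is a Hopf algebra over a field $k$, of any dimension, and its antipode need not be bijective. We set $A=H\ot H^{op}$ and regard $H$-bimodules as left $A$-modules.

\subsection{Preliminaries}

A Hopf bimodule is an $H$-bimodule and $H$-bicomodule whose coactions $\delta_L(x)=x_{(-1)}\ot x_{(0)}$ and $\delta_R(x)=x_{(0)}\ot x_{(1)}$ are bimodule maps. The category $\hopf$ is abelian, and exactness in it is exactness of vector spaces. As in \cite{Ta2}, $\uot$ is the tensor product with actions on the outer factors and codiagonal coactions, and $\oot$ is the one with diagonal actions and coactions on the outer factors.

The only structure theorem we use is the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo}: a right Hopf module is isomorphic to $V\ot H$, with $V$ a vector space and $H$ acting and coacting on the second factor, and similarly on the left. In particular, Hopf bimodules are free as left modules and as right modules.

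We also use the assembly lemma \cite[2.7.3]{W}: if the columns $X^{p,\bullet}$ of a first quadrant double complex are resolutions of the terms $Z^p$ of a complex, compatibly with the horizontal differentials, then $Z^\bullet\to\mathrm{Tot}\,X$ is a quasi-isomorphism.

For a bimodule $Y$, let $R(Y)$ be the Hopf bimodule $H\oot Y\oot H$.

\begin{lemma}\label{adj}
We have $\Hom_\hopf(X,R(Y))\cong\Hom_A(X,Y)$, naturally in the Hopf bimodule $X$ and the bimodule $Y$.
\end{lemma}

\begin{proof}
The map $\varepsilon\ot\id\ot\varepsilon:R(Y)\to Y$ is a bimodule map, and the two-sided coaction $\delta:X\to R(X)$ is a Hopf bimodule map. The assignments $F\mapsto(\varepsilon\ot\id\ot\varepsilon)F$ and $\phi\mapsto R(\phi)\delta$ are mutually inverse, by the counit axiom and the colinearity of $F$.
\end{proof}

\subsection{The cohomologies}

Let $(P_\bullet,Q^\bullet)$ stand for either of the following pairs:
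\[
\begin{array}{lll}
(GS)\quad & P_q(M)=H^{\uot q+1}\uot M\uot H^{\uot q+1},\quad & Q^p(N)=H^{\oot p+1}\oot N\oot H^{\oot p+1};\\[3pt]
(H4) & P_q(M)=M\uot H^{\uot q+1}, & Q^p(N)=H^{\oot p+1}\oot N.
\end{array}
\]
In the first line, these are the bar resolution of $M$ as a bimodule and the cobar resolution of $N$ as a bicomodule. In the second, they are the bar resolution as a right module and the cobar resolution as a left comodule. Their differentials $\partial$ are alternating sums of maps built from actions, respectively coactions, and are morphisms in $\hopf$. The augmented complexes are contracted over $k$ by inserting $1$, respectively by applying $\varepsilon$. We put $P_{-1}(M)=M$.

\begin{definition}
Let $K^\bullet(M,N)$ be the total complex of
\[
K^{p,q}(M,N)=\Hom_\hopf(P_q(M),Q^p(N))\qquad(p,q\geqslant0),
\]
with differential $DF=F\partial+(-1)^q\partial F$. Its cohomology is $\Hh_{GS}^*(M,N)$ or $\Hh_{H4}^*(M,N)$, according to the pair chosen. The bialgebra cohomology is $\Hh_b^*(H,H)=\Hh_{H4}^*(H,H)$.
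\end{definition}

The bar resolution $P_\bullet(X)$ makes sense, as a resolution by bimodules, for any bimodule $X$. In particular we have $P_\bullet(A)$, on which $A$ also acts on the right, through right multiplication on the argument. The next lemma is all we need to know about the two pairs.

\begin{lemma}\label{shape}
In both cases, for $p,q\geqslant 0$:
\begin{description}
\item[(a)] $P_\bullet(X)\cong P_\bullet(A)\ot_AX$ as augmented complexes of bimodules, naturally in $X$;
\item[(b)] $P_q(X)$ is a free $A$-module if $X=A$ or if $X$ is a Hopf bimodule;
\item[(c)] for every Hopf bimodule $N$ there is a bimodule $Y^p$ with $Q^p(N)\cong R(Y^p)$.
\end{description}
\end{lemma}

\begin{proof}
(a) Each $P_q(X)$ is the tensor product of $X$ with a fixed vector space, and the actions and differentials are natural in $X$. So the isomorphism is induced by $A\ot_AX\cong X$.

(b) This is clear for $(GS)$. For $(H4)$, write $X\cong H\ot V$ as a left module. Then $P_q(X)\cong H\ot(V\ot H^{\ot q})\ot H$ is a free bimodule.

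(c) This is again clear for $(GS)$. For $(H4)$, let $\bar N$ be the bimodule $N/N\ker\varepsilon$. The map $N\to\bar N\oot H$, $n\mapsto\overline{n_{(0)}}\ot n_{(1)}$, respects both actions and the right coaction. It is bijective: if $N=V\ot H$ as a right Hopf module, then $\bar N=V$ and the map is the identity. Hence $Q^p(N)\cong R(H^{\oot p}\oot\bar N)$.
\end{proof}

\section{The injective resolution; unification of the cohomologies}\label{res}

We regard a morphism $M\to N$ in $\hopf$ as the $0$-cocycle $P_0(M)\to M\to N\to Q^0(N)$.

\begin{theorem}\label{main}
Fix either pair $(P_\bullet,Q^\bullet)$. Every Hopf bimodule $N$ has an injective resolution $\iota:N\to J^\bullet(N)$ in $\hopf$ with an isomorphism of complexes
\[
\Hom_\hopf(M,J^\bullet(N))\cong K^\bullet(M,N),
\]
natural in $M$, under which $\iota$ corresponds to $\id_N$.
\end{theorem}

\begin{proof}
Write $Q^p(N)=R(Y^p)$ and set
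\[
J^{p,q}=R\bigl(\Hom_A(P_q(A),Y^p)\bigr)\qquad(p\geqslant0,\ q\geqslant-1).
\]
By Lemmas \ref{adj} and \ref{shape}(a) we have, naturally in $M$,
\begin{equation}\label{rep}
\begin{aligned}
\Hom_\hopf(M,J^{p,q})&\cong\Hom_A\bigl(M,\Hom_A(P_q(A),Y^p)\bigr)\\
&\cong\Hom_A(P_q(M),Y^p)\\
&\cong\Hom_\hopf(P_q(M),Q^p(N)).
\end{aligned}
\end{equation}
By Yoneda's lemma, the bar and cobar differentials on the last term come from unique morphisms between the $J^{p,q}$. These form a double complex whose row $q=-1$ is $Q^\bullet(N)$. Let $J^\bullet(N)$ be the total complex of the part $q\geqslant0$, with the same signs as $K^\bullet$, and let $\iota$ be the composite $N\to Q^0(N)\to J^{0,0}$. Then \eqref{rep} is the required isomorphism, and there remain two points to check.

\emph{The terms are injective.} For $q\geqslant0$, the functor $P_q$ takes a short exact sequence of Hopf bimodules to a short exact sequence of free $A$-modules, by Lemma \ref{shape}(b). Such a sequence splits, so the functor $\Hom_A(P_q(-),Y^p)$ is exact on $\hopf$. By \eqref{rep}, $J^{p,q}$ is injective.

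\emph{The complex is a resolution.} The isomorphisms \eqref{rep} commute with the bar differential. So the column $0\to J^{p,-1}\to J^{p,0}\to\cdots$ is obtained by applying the additive functor $R(\Hom_A(-,Y^p))$ to
\[
\cdots\to P_1(A)\to P_0(A)\to A\to0 .
\]
This is an exact complex of free $A$-modules, bounded on the right, hence contractible. The columns are therefore exact. By the assembly lemma, $Q^\bullet(N)\to J^\bullet(N)$ is a quasi-isomorphism, and $Q^\bullet(N)$ is a resolution of $N$.
\end{proof}

We obtain Theorem 3.1 and Corollary 3.2 of \cite{Ta2} together.

\begin{corollary}\label{unif}
Over any Hopf algebra, every Hopf bimodule embeds in an injective Hopf bimodule, and for all Hopf bimodules $M$ and $N$ we have
\[
\Hh_{GS}^*(M,N)\cong\Ext_\hopf^*(M,N)\cong\Hh_{H4}^*(M,N).
\]
\end{corollary}

\begin{proof}
The embedding is $\iota$, and $\Ext^*_\hopf(M,N)$ is the cohomology of $\Hom_\hopf(M,J^\bullet(N))$.
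\end{proof}

\begin{remark}
The isomorphisms are natural in $N$ as well as in $M$, since Yoneda's lemma turns a morphism $N\to N'$ into a chain map $J^\bullet(N)\to J^\bullet(N')$ extending it.
\end{remark}

\begin{remark}
For the pair $(GS)$ we have $J^0(N)=H\oot\Hom_k(A,N)\oot H$ and $\iota(n)=n_{(-1)}\ot(a\mapsto an_{(0)})\ot n_{(1)}$. The antipode is not used for this pair, so that case holds for any bialgebra (\emph{cf.} \cite{Sh}).
\end{remark}

\section{The cup-product and its graded-commutativity}\label{prod}

From now on we use the pair $(H4)$.

\subsection{The cup-product and the Yoneda product}

We recall the cup-product of \cite{Ta1,Ta2} and, for completeness, check that it passes to cohomology. It is defined on a reduced form of the cochains. The formulas $f(x)=(\varepsilon\ot\id)F(x\ot1)$ and $F(x\ot h)=(x_{(-1)}\ot f(x_{(0)}))h$ identify $F\in K^{p,q}(M,N)$ with a left linear, right colinear map
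\[
f:M\uot H^{\uot q}\longrightarrow H^{\oot p}\oot N.
\]
The differential becomes $D=b+(-1)^qc$, with $b=\sum_{i=0}^{q+1}(-1)^ib_i$ and $c=\sum_{i=0}^{p+1}(-1)^ic_i$. For $i\leqslant q$, the face $b_i$ multiplies the arguments in positions $i$ and $i+1$, where $M$ is in position $0$. For $1\leqslant i\leqslant p$, the face $c_i$ applies $\Delta$ to the $i$th factor of the value. The others are
\[
(b_{q+1}f)(x\ot h)=f(x)h,\qquad c_0f=(\id\ot f)\delta_L,\qquad c_{p+1}f=(\id\ot\delta_L)f.
\]

Let $f\in K^{p,q}(M,L)$ and $g\in K^{r,s}(L,N)$. Write $f(x)=u\ot l$, with $u\in H^{\ot p}$, $l\in L$ and summation understood. For $\mathbf a$ in the coalgebra $H^{\ot s}$, let $|\mathbf a|\in H$ be the product of its factors. Set
\[
(f*g)(x\ot\mathbf a)=u|\mathbf a^{(1)}|\ot g(l\ot\mathbf a^{(2)}),\qquad f\smile g=(-1)^{ps}f*g,
\]
where $H$ acts diagonally on $u$. The map $u\ot l\ot\mathbf a\mapsto u|\mathbf a^{(1)}|\ot l\ot\mathbf a^{(2)}$ is left linear and right colinear, so $f\smile g\in K^{p+r,q+s}(M,N)$.

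\begin{lemma}\label{leibniz}
We have $D(f\smile g)=Df\smile g+(-1)^{p+q}f\smile Dg$.
\end{lemma}

\begin{proof}
Since multiplication is a coalgebra map and $\Delta$ is an algebra map, the definitions give
\begin{align*}
b_i(f*g)&=b_if*g\quad(i\leqslant q),& b_{q+j}(f*g)&=f*b_jg\quad(j\geqslant1),\\
c_i(f*g)&=c_if*g\quad(i\leqslant p),& c_{p+j}(f*g)&=f*c_jg\quad(j\geqslant1).
\end{align*}
The remaining faces agree in pairs:
\begin{align*}
(b_{q+1}f*g)(x\ot h\ot\mathbf a)&=uh^{(1)}|\mathbf a^{(1)}|\ot g(lh^{(2)}\ot\mathbf a^{(2)})=(f*b_0g)(x\ot h\ot\mathbf a),\\
(c_{p+1}f*g)(x\ot\mathbf a)&=u|\mathbf a^{(1)}|\ot l_{(-1)}|\mathbf a^{(2)}|\ot g(l_{(0)}\ot\mathbf a^{(3)})=(f*c_0g)(x\ot\mathbf a).
\end{align*}
Hence $b(f*g)=bf*g+(-1)^qf*bg$ and $c(f*g)=cf*g+(-1)^pf*cg$. Both sides of the stated identity are then $(-1)^{ps}$ times
\[
bf*g+(-1)^qf*bg+(-1)^{q+s}cf*g+(-1)^{p+q+s}f*cg.\qedhere
\]
\end{proof}

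The Yoneda product has the following standard description by injective resolutions. A \emph{lift} of a cocycle $g:L\to J^n(N)$ is a family of morphisms $\tilde g:J^\bullet(L)\to J^{\bullet+n}(N)$ which commutes with the differentials and satisfies $\tilde g\iota=g$. For a cocycle $f:M\to J^m(L)$, the Yoneda product of the classes is $[g]\circ[f]=[\tilde gf]$, whichever representatives and lift are chosen.

\begin{theorem}\label{yoneda}
Under the isomorphism $\Hh_{H4}^*\cong\Ext_\hopf^*$ of Corollary \ref{unif}, we have $[f\smile g]=[g]\circ[f]$ for all cocycles $f\in K^m(M,L)$ and $g\in K^n(L,N)$.
\end{theorem}

\begin{proof}
The map $-\smile g:K^\bullet(M,L)\to K^{\bullet+n}(M,N)$ is natural in $M$, and commutes with $D$ by Lemma \ref{leibniz}. By Theorem \ref{main} and Yoneda's lemma, it is composition with a chain map $\tilde g:J^\bullet(L)\to J^{\bullet+n}(N)$. Since $\tilde g\iota=\id_L\smile g=g$, this map is a lift of $g$, and $f\smile g=\tilde gf$.
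\end{proof}

\begin{remark}
In \cite[Theorem 4.3]{Ta2} the two products correspond up to the sign $(-1)^{mn}$. Multiplying our isomorphism by $(-1)^{n(n-1)/2}$ in degree $n$ gives that form of the statement.
\end{remark}

\subsection{Graded-commutativity}

If $E$ and $F$ are Hopf bimodules, the codiagonal coactions on $E\uot F$ descend to $E\ot_HF$, because the coactions of $E$ and $F$ are bimodule maps. Thus $E\ot_HF$ is a Hopf bimodule, and $E\ot_HH\cong E\cong H\ot_HE$ in $\hopf$.

\begin{theorem}\label{comm}
The Yoneda product on $\Ext^*_\hopf(H,H)$, and hence the cup-product on $\Hh_b^*(H,H)$, is graded-commutative.
\end{theorem}

\begin{proof}
Let $J=J^\bullet(H)$. Each $J^p$ is a free right module, so $J^p\ot_HJ$ is a resolution of $J^p$. By the assembly lemma, $\iota\ot\iota:H\to J\ot_HJ$ is a resolution of $H$. The comparison theorem \cite[2.3.7]{W} says that a morphism extends, uniquely up to homotopy, to a chain map from any resolution to an injective one. It gives a chain map $\mu:J\ot_HJ\to J$ with $\mu(\iota\ot\iota)=\iota$. It also shows that $\mu(\id\ot\iota)$ and $\mu(\iota\ot\id)$ are homotopic to $\id_J$.

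Let $f:H\to J^m$ and $g:H\to J^n$ be cocycles, and define maps on $J^i$ by
\[
\tilde f=(-1)^{mi}\mu(f\ot\id),\qquad\tilde g=\mu(\id\ot g).
\]
Both commute with the differentials. They are lifts of $\mu(\id\ot\iota)f$ and $\mu(\iota\ot\id)g$, which are cohomologous to $f$ and $g$. Therefore
\[
[f]\circ[g]=[\tilde fg]=(-1)^{mn}[\mu(f\ot g)]=(-1)^{mn}[\tilde gf]=(-1)^{mn}[g]\circ[f].
\]
The statement on the cup-product follows from Theorem \ref{yoneda}.
\end{proof}

\end{document}
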